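\documentclass{amsart}

\usepackage{amsmath}
\usepackage{tikz}
\tikzset{over/.style={preaction={draw=white,line width=6pt}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{Five colors for $11$-colorable knots via Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nakamura, Nakanishi, and Satoh
that each of $\{1,4,6,7,8\}$ and $\{0,4,6,7,8\}$
is the set of colors of some diagram of any given $11$-colorable knot.
The same argument shows that, for every odd prime $p$,
the minimum number of colors of a $p$-colorable knot is $\lfloor\log_2p\rfloor+2$.
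\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $p$ be an odd prime,
and $K$ a knot which is $p$-colorable in the sense of Fox \cite{Fox}.
Following Harary and Kauffman \cite{HK},
we consider the least number ${\rm C}_p(K)$ of colors
used by a non-trivial $p$-coloring of a diagram of $K$.
Nakamura, Nakanishi, and Satoh \cite{NNS1} found the lower bound
$${\rm C}_p(K)\geq\lfloor\log_2p\rfloor+2.$$
Its sharpness has been proved one prime at a time.
The case $p=3$ is clear, and the cases $p=5$, $7$, $11$, $13$, $17$, and $19$ are settled in
\cite{Sat}, \cite{Osh}, \cite{NNS2}, \cite{BL,EK}, \cite{AEL}, and \cite{HZ}, respectively.
For $p=11$ the precise result is as follows.

\begin{theorem}[{\cite[Theorem~1.1]{NNS2}}]\label{thm11}
Every $11$-colorable knot has $11$-colored diagrams $(D_1,C_1)$ and $(D_2,C_2)$ such that
\begin{itemize}
\item[{\rm (i)}] ${\rm Im}(C_1)=\{1,4,6,7,8\}$, and
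\item[{\rm (ii)}] ${\rm Im}(C_2)=\{0,4,6,7,8\}$.
\end{itemize}
\end{theorem}

The proof in \cite{NNS2}, which is the only one known to us,
rests on the theorem of Cheng, Jin, and Zhao \cite{CJZ}
that five of the eleven colors can be eliminated.
It then carries out four more eliminations,
each with its own list of cases and local moves.

The purpose of this paper is to give a direct proof.
It uses no result of \cite{CJZ} or \cite{NNS2},
only textbook facts on Seifert surfaces.
It treats (i) and (ii) together,
and the number $11$ plays no role until the last few lines.
What matters about the two sets is that they are affine images of chains.
Here, a {\it chain} for $p$ is a sequence of distinct integers
$$s_0=0,\quad s_1=1,\quad s_2,\quad\dots,\quad s_n=\tfrac{p+1}{2}$$
in which each $s_k$ $(k\geq2)$ is of the form $2c-a$,
where one of $a,c$ is $s_{k-1}$ and the other is an earlier term.
For example, $(0,1,-1,3,6)$ and $(0,1,2,3,6)$ are chains for $11$.

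\begin{theorem}\label{thm12}
Let $p$ be an odd prime,
and $S\subset\Z/p\Z$ the set of residues of a chain for $p$.
Then every $p$-colorable knot has a $p$-colored diagram $(D,C)$ with ${\rm Im}(C)=S$.
\end{theorem}

A shortest chain gives the equality below, and in particular ${\rm C}_{11}(K)=5$.
This answers a question recorded as open in \cite{AEL};
for torus knots, the equality is proved in \cite{HNNS}.

\begin{corollary}\label{cor13}
For every odd prime $p$ and every $p$-colorable knot $K$, we have
${\rm C}_p(K)=\lfloor\log_2p\rfloor+2$.
\end{corollary}

Several ideas below come from earlier work.
Lemma~\ref{lem24} uses the mod $p$ characteristic class of Cappell and Shaneson \cite{CS},
and is a variant of the normalization of colored band projections
by Kricker and Moskovich \cite{KM}.
Diagrams in which neighboring colors differ by at most one
are used for $\Z$-colorable links in \cite{IM,Mat,ZJD}.
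Repeatedly halving a twist by means of overpasses
is the idea of the Teneva game of Kauffman and Lopes \cite{KL},
who colored the $(2,11)$-torus knot by $\{0,1,2,3,6\}$.
The device in Section~\ref{sec5} of pulling an arc over a diagram,
while avoiding arcs which do not separate it, is taken from \cite{NNS2}.
We do not treat the companion result of \cite{NNS2} on ribbon $2$-knots.

Section~\ref{sec2} prepares two lemmas,
one on circles laid over a diagram and one on the bands of a Seifert surface.
The proof of Theorem~\ref{thm12} has three parts.
In Section~\ref{sec3} we twist the bands to gather all colors other than $-1,0,1,2$
into boxes of $p$ half twists.
In Section~\ref{sec4} we treat such a box by induction along the chain.
In Section~\ref{sec5} a single move removes the one unwanted color,
and Theorem~\ref{thm11} follows.
Section~\ref{sec6} proves Corollary~\ref{cor13}.

\section{Preliminaries}\label{sec2}

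We fix an odd prime $p$ and put $m=\frac{p+1}{2}$, so that $2m-x\equiv 1-x$ (mod~$p$).

A {\it $p$-coloring} $C$ of a knot, link, or tangle diagram
assigns a color in $\Z/p\Z$ to each arc
so that $a+b=2c$ at each crossing with under-arcs colored $a,b$ and over-arc colored $c$.
We write $\{a|c|b\}$ for such a crossing, and call it {\it trivial} if $a=b=c$.
A knot is {\it $p$-colorable} if its diagrams have non-trivial, that is, non-constant, $p$-colorings.
The composite of a coloring with an affine map of $\Z/p\Z$ is again a coloring.

\begin{definition}\label{def21}
An {\it overlay} of a diagram $D$ is a $p$-colored diagram
$D\cup O_1\cup\dots\cup O_r$ $(r\geq0)$ such that, for each $i$,
\begin{itemize}
\item[(i)]
$O_i$ is a simple closed curve in the plane, called a {\it circle},
which is the upper strand at all of its crossings with $D\cup O_1\cup\dots\cup O_{i-1}$, and
\item[(ii)]
at least one of these crossings is trivial.
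\end{itemize}
The coloring is not required to restrict to a coloring of $D$.
\end{definition}

\begin{lemma}\label{lem22}
The set of colors of an overlay of a diagram of a knot $K$
is also the set of colors of a $p$-colored diagram of $K$.
\end{lemma}

\begin{proof}
For each $i$, smooth one trivial crossing given by (ii), in either way.
The result is a colored diagram with the same colors.
In it, $O_r$ has become a simple arc which passes over everything it meets,
and which replaces a tiny segment of the strand that $O_r$ crossed.
We can lift this arc and shrink it to that segment by an isotopy.
Doing the same with $O_{r-1},\dots,O_1$ in turn, we recover the given diagram of $K$.
\end{proof}

\begin{definition}\label{def23}
An arc of a colored diagram is {\it short} if it is the over-arc of no crossing, and either
\begin{itemize}
\item[(i)] it is colored $2$ and both of its ends are at crossings $\{0|1|2\}$, or
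\item[(ii)] it is colored $-1$ and both of its ends are at crossings $\{1|0|{-1}\}$.
\end{itemize}
Let $X$ be a union of components of the diagram.
The diagram is {\it clean along $X$}
if every arc which lies in $X$ or passes over $X$
is short or is colored $0$, $1$, or $m$.
\end{definition}

At an end of a short arc, the other two arcs are colored $0$ and $1$, and so are not short.
Hence the short arcs, with their endpoints included,
are pairwise disjoint embedded intervals in the plane.

A Seifert surface $F$ of genus $g$ can be decomposed into a rectangle $\Delta$
and bands $B_1,\dots,B_{2g}$ whose feet lie on the top side of $\Delta$ in the order
$$B_1,B_2,B_1,B_2,\ B_3,B_4,B_3,B_4,\ \dots$$
from left to right.
Any such decomposition can be isotoped into a {\it band projection}
(see \cite[Chapter~8]{BZ}).
This means that $\Delta$ lies in the plane,
and the bands are drawn outside $\Delta$ as thin strips,
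which have half twists and cross one another and themselves away from these twists.
The boundary then gives a diagram of the knot $\partial F$.

Suppose that this diagram is colored.
We direct each band from its left foot to its right foot,
and record the colors of its left and right edges, with respect to this direction, as a pair $(a,b)$.
Let $\sigma$ be the half twist in which the right edge passes over the left one.
The pair changes by the rules
\begin{equation}\label{eq21}
\begin{gathered}
(a,b)\xrightarrow{\ \sigma\ }(b,2b-a),\qquad
(a,b)\xrightarrow{\ \sigma^{-1}\ }(2a-b,a),\\
(a,b)\xrightarrow{\text{under $c$, then under $d$}}\bigl(a+2(d-c),\,b+2(d-c)\bigr).
\end{gathered}
\end{equation}
Thus $b-a$ is constant along a band, apart from the portions hidden at band crossings.
We call it the {\it weight} of the band.

\begin{lemma}\label{lem24}
Every $p$-colorable knot $K$ has a $p$-colored band projection
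in which all bands have weight $1$.
\end{lemma}

\begin{proof}
Take a non-trivially colored band projection of a Seifert surface $F$,
with weights $d_1,\dots,d_{2g}$.
Some $d_i$ is non-zero, since otherwise \eqref{eq21} makes the coloring constant.

As usual, a coloring is the same as a homomorphism
from $\pi_1(S^3\setminus K)$ to the dihedral group of maps $x\mapsto\pm x+t$ of $\Z/p\Z$
which sends meridians to reflections:
the Wirtinger generator of an arc colored $c$ goes to $x\mapsto 2c-x$.
A loop in $S^3\setminus F$ has linking number zero with $K$, and so goes to a translation.
This defines a homomorphism $\chi:H_1(S^3\setminus F)\to\Z/p\Z$.
The linking pairing of $H_1(S^3\setminus F)$ with $H_1(F)$ is unimodular
\cite[Proposition~6.3]{Lic}.
Hence $\chi=\lk(\,\cdot\,,v)$ for a unique $v\in H_1(F;\Z/p\Z)$,
and this class does not depend on the decomposition of $F$.

Let $e_1,\dots,e_{2g}$ be the basis of $H_1(F)$ given by the directed cores of the bands,
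and $\mu_i$ a loop around $B_i$ near its left foot, oriented so that $\lk(\mu_i,e_j)=\delta_{ij}$.
The loop $\mu_i$ goes to the product of the reflections of the two edges of $B_i$.
Therefore $\chi(\mu_i)=\pm2d_i$ with a sign independent of $i$, and
\begin{equation}\label{eq22}
v=\pm2(d_1e_1+\dots+d_{2g}e_{2g}).
\end{equation}

Since $v\neq0$, it is a non-zero multiple of the reduction of a primitive class $u\in H_1(F)$.
The homeomorphisms of $F$ realize all of ${\rm Sp}(2g,\Z)$ on $H_1(F)$,
and so act transitively on the primitive classes \cite[Chapter~6]{FM}.
Choose one, say $h$, with $h_*(e_1+\dots+e_{2g})=u$.
Now isotope the decomposition $h(\Delta),h(B_1),\dots,h(B_{2g})$ of $F$ into a band projection,
carrying the homomorphism along.
By \eqref{eq22} for this projection, its weights are all equal to the same $d\neq0$.
It remains to divide every color by $d$.
\end{proof}

\section{Proof of Theorem~\ref{thm12}--Part I}\label{sec3}

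By a {\it box} we mean a part of a colored diagram
which consists of a band with the twists $\sigma^p$ or $\sigma^{-p}$,
colored $(0,1)$ at both ends.

\begin{lemma}\label{lem31}
Every $p$-colorable knot has a $p$-colored diagram with one or more disjoint boxes
such that each arc not contained in a box is short or is colored $0$ or $1$.
\end{lemma}

\begin{proof}
Take a band projection as in Lemma~\ref{lem24}.
Where a band is colored $(x,x+1)$, we say that it is at {\it level} $x$.
By \eqref{eq21}, the half twist $\sigma^{\pm1}$ changes the level by $\pm1$.
Passing under a band changes it by $\pm2$,
where the sign depends only on the directions of the two bands.

Consider a band crossing.
Rotating one of its two strips about the core
puts $\sigma^k$ just before the crossing and $\sigma^{-k}$ just after it.
This raises the level of that strip by $k$,
and changes no color outside a neighborhood of the crossing.
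Hence we may assume that the upper strip is at level $0$,
and that the lower one goes from level $-1$ to $1$, or from $1$ to $-1$.
After inserting a canceling pair of half twists on each side,
we find in the lower strip one of the sequences
\begin{gather*}
(0,1)\xrightarrow{\sigma^{-1}}(-1,0)\xrightarrow{\text{under }0}(1,0)
\xrightarrow{\text{under }1}(1,2)\xrightarrow{\sigma^{-1}}(0,1),\\
(0,1)\xrightarrow{\ \sigma\ }(1,2)\xrightarrow{\text{under }1}(1,0)
\xrightarrow{\text{under }0}(-1,0)\xrightarrow{\ \sigma\ }(0,1).
\end{gather*}
The arcs colored $-1$ and $2$ here are short.
Figure~\ref{fig1} shows the first sequence, and the second is its mirror image.

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=.85,thick,font=\small]
\draw (0,0)--(1,0) to[out=0,in=180] (2,1)--(5.6,1);
\draw (2,0)--(5.6,0) to[out=0,in=180] (6.6,1)--(7.6,1);
\draw[over] (0,1)--(1,1) to[out=0,in=180] (2,0);
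\draw[over] (5.6,1) to[out=0,in=180] (6.6,0)--(7.6,0);
\draw[over] (3.2,-.7)--(3.2,1.7);
\draw[over] (4.4,-.7)--(4.4,1.7);
\node[above] at (3.2,1.7) {$0$};
\node[above] at (4.4,1.7) {$1$};
\foreach \x/\ca/\cb in {0.4/0/1,2.5/-1/0,3.8/1/0,5.1/1/2,7.2/0/1}
{\node[above] at (\x,1) {$\ca$}; \node[below] at (\x,0) {$\cb$};}
\end{tikzpicture}
\caption{}
\label{fig1}
\end{center}
\end{figure}

Next consider $\Delta$.
We may suppose that its bottom side is colored $0$,
by adding a constant to all colors at the outset.
Since all weights are $1$,
the color along the top side, read from left to right,
goes up by $1$ at a left foot and down by $1$ at a right foot.
Thus the four feet of $B_{2i-1}$ and $B_{2i}$ separate segments colored $0,1,2,1,0$.
The outer two feet are at level $0$, and the inner two at level $1$.
Insert canceling pairs so that $B_{2i}$ begins with $\sigma^{-1}$
and $B_{2i-1}$ ends with $\sigma$.
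Then the arc colored $2$ is short,
and both bands are at level $0$ on the far side of these half twists.

What remains of the diagram is a collection of pieces of bands,
each of which contains only half twists and is at level $0$ at both ends.
After cancellation, such a piece is $\sigma^k$ with $k\equiv0$ (mod~$p$),
which is a possibly empty row of boxes.
Inserting $\sigma^p\sigma^{-p}$ in one piece ensures that there is a box.
\end{proof}

\section{Proof of Theorem~\ref{thm12}--Part II}\label{sec4}

Fix a chain $s_0,\dots,s_n=m$ for $p$, and let $S$ be its set of residues.
In this section bands are horizontal and directed to the right.
The {\it twist} of a band is the sum of the exponents of its half twists $\sigma^{\pm1}$;
it determines the band up to isotopy fixing the ends.

\begin{lemma}\label{lem41}
For each term $s=s_k$ of the chain, there is a $p$-colored tangle diagram $T_s$ such that
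\begin{itemize}
\item[{\rm (i)}]
$T_s$ is an overlay of a diagram which consists of a band of twist $2s-1$
and a vertical strand passing over it,
\item[{\rm (ii)}]
the band starts with $(0,1)$ and ends with $(1,0)$,
and both ends of the vertical strand are colored $s$,
\item[{\rm (iii)}]
$T_s$ is clean along the band,
and the vertical strand has a trivial crossing with the band, and
\item[{\rm (iv)}]
the set of colors on the vertical strand and the circles
is $\{s\}$ for $k\leq1$, and $\{s_0,\dots,s_k\}$ for $k\geq2$.
\end{itemize}
\end{lemma}

\begin{proof}
The diagrams $T_0$ and $T_1$ have no circles, and are given by
\begin{align*}
T_0&:\ (0,1)\xrightarrow{\sigma^{-1}}(-1,0)\xrightarrow{\text{under }0}(1,0),\\
T_1&:\ (0,1)\xrightarrow{\ \sigma\ }(1,2)\xrightarrow{\text{under }1}(1,0).
\end{align*}
The arcs colored $-1$ and $2$ are short, and (i)--(iv) hold.

For $k\geq2$, write $s=2c-a$ as in the definition of a chain.
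Let $\overline{T}_a$ be the reflection of $T_a$ in a vertical line,
with the same colors and the same upper strands.
Its band has twist $1-2a$, starts with $(1,0)$, and ends with $(0,1)$.
Hence we can place $T_c$, $\overline{T}_a$, $T_c$ in a row and connect their bands.
The total twist is
$$(2c-1)+(1-2a)+(2c-1)=2s-1.$$
Join the top ends of the two outer vertical strands by an arc passing over the middle one,
and do the same with the bottom ends.
See the left of Figure~\ref{fig2}.
The joining arcs are colored $c$,
so both ends of the middle strand are now colored $2c-a=s$.

Let $T_s$ be this diagram, with the middle strand as its vertical strand.
The outer strands have become a circle,
which has a trivial crossing with the band by (iii) for $T_c$.
Listing this circle first, and then the circles of the three pieces, we obtain (i).
We have seen (ii), and (iii) is inherited from the pieces.
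Finally, (iv) holds because one of $a,c$ is $s_{k-1}$,
and $\{a,c\}=\{0,1\}$ when $k=2$.
\end{proof}

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[scale=.82,thick,font=\small]
\draw (-1.6,.25)--(6.4,.25);
\draw (-1.6,-.25)--(6.4,-.25);
\draw (2.4,-2.1)--(2.4,2.1);
\draw[over,rounded corners=8pt] (0,.6)--(0,1.4)--(4.8,1.4)--(4.8,.6);
\draw[over,rounded corners=8pt] (0,-.6)--(0,-1.4)--(4.8,-1.4)--(4.8,-.6);
\foreach \x in {0,2.4,4.8} {\draw[fill=white] (\x-.6,-.6) rectangle (\x+.6,.6);}
\node at (0,0) {$T_c$};
\node at (2.4,0) {$\overline{T}_a$};
\node at (4.8,0) {$T_c$};
\foreach \x/\ca/\cb in {-1.2/0/1,1.2/1/0,3.6/0/1,6/1/0}
{\node[above] at (\x,.25) {$\ca$}; \node[below] at (\x,-.25) {$\cb$};}
\node[above] at (1,1.4) {$c$};
\node[below] at (1,-1.4) {$c$};
\node[right] at (2.4,.95) {$a$};
\node[right] at (2.4,-.95) {$a$};
\node[right] at (2.4,1.85) {$s$};
\node[right] at (2.4,-1.85) {$s$};
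\begin{scope}[xshift=9.4cm]
\draw (-1.6,.25)--(2.9,.25);
\draw (-1.6,-.25)--(2.9,-.25);
\draw[over,rounded corners=8pt] (0,.6)--(0,1.4)--(1.8,1.4)--(1.8,-1.4)--(0,-1.4)--(0,-.6);
\draw[fill=white] (-.6,-.6) rectangle (.6,.6);
\node at (0,0) {$T_m$};
\node[above] at (.9,1.4) {$m$};
\foreach \x/\ca/\cb in {-1.2/0/1,1.15/1/0,2.5/0/1}
{\node[above] at (\x,.25) {$\ca$}; \node[below] at (\x,-.25) {$\cb$};}
\end{scope}
\end{tikzpicture}
\caption{}
\label{fig2}
\end{center}
\end{figure}

\begin{lemma}\label{lem42}
For each sign, there is an overlay $W_\pm$ of a band of twist $\pm p$ such that
\begin{itemize}
\item[{\rm (i)}] the band is colored $(0,1)$ at both ends,
\item[{\rm (ii)}] $W_\pm$ is clean along the band, and
\item[{\rm (iii)}] the set of colors on the circles is $S$,
and one of their arcs colored $m$ passes over the band.
\end{itemize}
\end{lemma}

\begin{proof}
The band of $T_m$ has twist $2m-1=p$.
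Close up the vertical strand by an arc colored $m$
passing over the right end of the band, as in the right of Figure~\ref{fig2},
and list the resulting circle first.
Under this arc, $(1,0)$ changes to $(2m-1,2m)\equiv(0,1)$.
This gives $W_+$, and its reflection in a vertical line gives $W_-$.
\end{proof}

\section{Proof of Theorem~\ref{thm12}--Part III}\label{sec5}

\begin{proof}[Proof of {\rm Theorem~\ref{thm12}}]
Take a diagram of the knot $K$ as in Lemma~\ref{lem31},
and replace each box $\sigma^{\pm p}$ by $W_\pm$.
We obtain an overlay $E$ of a diagram $D'$ of $K$.
It is clean along $D'$, and the set of colors on its circles is $S$.
The term $s_2$ is one of $-1$ and $2$; let $t=1-s_2$ be the other.
Since $0,1,m,s_2\in S$,
the only arcs of $E$ which can have a color outside $S$
are the short arcs in $D'$ colored $t$.

Let $N$ be a thin open neighborhood of the plane curve underlying $D'$.
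Every arc meeting $N$ is short or is colored $0$, $1$, or $m$,
and no arc of a circle is contained in $N$.
By Lemma~\ref{lem42}(iii), some arc $\alpha$ of a circle is colored $m$ and meets $N$.
The short arcs in $D'$ are disjoint compact intervals in the connected open set $N$,
so they do not separate it.
Thicken each of those colored $t$ to a small disk,
take one more small disk around a point of $\alpha\cap N$,
and join these disks into a single disk $U\subset N$
by thin strips which avoid the short arcs.

Lay the circle $\partial U$, in general position, over $E$.
Color it $m$, and replace every color $x$ inside $U$ by $2m-x\equiv1-x$.
This is a coloring, because the replacement is affine
and the new crossings are $\{x|m|2m-x\}$.
The circle $\partial U$ crosses $\alpha$ at a trivial crossing,
so we again have an overlay of $D'$.

Inside $U$, the colors $0,1,m,t$ have become $1,0,m,s_2$.
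Hence all colors now belong to $S$,
and every element of $S$ still appears on a circle outside $N$.
Lemma~\ref{lem22} completes the proof.
\end{proof}

\begin{proof}[Proof of {\rm Theorem~\ref{thm11}}]
The sequences $(0,1,-1,3,6)$ and $(0,1,2,3,6)$ are chains for $11$, since
\begin{align*}
-1&=2\cdot0-1, & 3&=2\cdot1-(-1), & 6&=2\cdot3-0,\\
2&=2\cdot1-0, & 3&=2\cdot2-1, & 6&=2\cdot3-0.
\end{align*}
Apply Theorem~\ref{thm12} to them, and compose the two colorings with $f(x)=8-4x$.
Modulo $11$, this map sends $0,1,3,6$ to $8,4,7,6$,
while $f(-1)=1$ and $f(2)=0$.
The resulting sets of colors are $\{1,4,6,7,8\}$ and $\{0,4,6,7,8\}$.
\end{proof}

\section{Minimum number of colors}\label{sec6}

The lower bound was not needed above.
We recall it with a proof, following the spanning tree argument of \cite{NNS1}.

\begin{lemma}[\cite{NNS1}]\label{lem61}
If a non-trivially $p$-colored knot diagram has $k$ colors,
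then $k\geq\lfloor\log_2p\rfloor+2$.
\end{lemma}

\begin{proof}
After a translation, $0$ is one of the colors.
Index the standard basis $u_x$ of $\Z^{k-1}$ by the non-zero colors $x$, and put $u_0=0$.
Join two colors $a\neq b$ by an edge if there is a crossing $\{a|c|b\}$.
This graph is connected, since a knot has one component.
Let $M$ be the square matrix with a row $(u_a-u_c)+(u_b-u_c)$
for each edge of a spanning tree.

Modulo $2$, it is the reduced incidence matrix of the tree, so $\det M$ is odd.
Modulo $p$, it annihilates the vector of non-zero colors, so $p$ divides $\det M$.
By linearity in the rows, $\det M$ is a sum of $2^{k-1}$ minors
of incidence matrices of directed graphs, each of which is $0$ or $\pm1$.
Hence $p\leq|\det M|\leq2^{k-1}$.
As $p$ is odd, we obtain $k-1>\log_2p$.
\end{proof}

\begin{proof}[Proof of {\rm Corollary~\ref{cor13}}]
Put $n=\lfloor\log_2p\rfloor+1$, so that $2^{n-2}<m\leq2^{n-1}$.
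Let $s_0=0$ and $s_k=\lceil m/2^{n-k}\rceil$ for $1\leq k\leq n$.
Then $s_1=1$, $s_2=2$, $s_n=m$,
and each $s_k$ with $k\geq3$ is $2s_{k-1}-s_0$ or $2s_{k-1}-s_1$.
This is a chain with $n+1$ terms, so ${\rm C}_p(K)\leq n+1$ by Theorem~\ref{thm12}.
Lemma~\ref{lem61} gives the opposite inequality.
\end{proof}

\end{document}
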